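\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\ranking}{\textsf{Ranking}\xspace}
\newcommand{\eager}{\textsf{Eager Ranking}\xspace}
\newcommand{\rounds}{\textsf{Balanced Rounds}\xspace}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\cA}{\mathcal A}

\title{Reaching and Beating $1-1/e$ when All Vertices Arrive Online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In fully online matching (Huang et al., STOC 2018), every vertex has an arrival time and a deadline. No algorithm for this model attains the ratio $1-1/e$ of one-sided online matching. We show that this loss disappears for two natural patterns of arrivals and deadlines.

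The first pattern is that, of any two neighbors, the one that arrives later leaves earlier. It contains the model of Karp, Vazirani and Vazirani, and it lets both sides arrive online. Ranking is only $0.567$-competitive on such instances. We prove that an eager version of Ranking has the optimal ratio $1-1/e$ on bipartite graphs, and that the same ratio is optimal for fractional matching on general graphs.

The second pattern is that time passes in rounds and each vertex stays for at most two of them. Here we give an integral algorithm for general graphs with ratio $4\sqrt2-5\approx0.656>1-1/e$, and we show that no algorithm beats $2/3$. The algorithm attains $2/3$ if no two neighbors stay for the same two rounds. Its analysis needs no bound on the correlation between vertices. The optimal integral ratio for unrestricted instances is not determined here.
\end{abstract}

\section{Introduction}

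Karp et al.~\cite{KVV} studied bipartite matching with one side given in advance and the other side arriving online. They proved that \ranking is $(1-\frac1e)$-competitive and that this is optimal. Huang et al.~\cite{HKTWZZ} removed the offline side. In their \emph{fully online} model, a vertex reveals its edges to earlier vertices when it arrives, and it can be matched until its deadline. All its neighbors arrive before that deadline. The graph may be non-bipartite.

The known guarantees in this model are well below $1-\frac1e\approx0.632$. The best published ratios of integral algorithms are $0.569$ on bipartite graphs~\cite{HTWZ} and $0.539$ on general graphs~\cite{DY}. Fractional algorithms reach $0.599$ and cannot exceed $0.6132$~\cite{HTWZ26}. These bounds let the adversary interleave arrivals and deadlines freely, whereas a market often has a characteristic pattern.

\begin{quote}
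\textbf{Example (Last-minute Requests).} On a marketplace for short-term rentals, flexible hosts and guests post early and stay listed for a long time. Urgent ones, on either side, post late and need an answer before those who are already listed.

\medskip
\textbf{Example (Batched Pooling).} A car-pooling service pairs requests once per dispatch cycle. It promises that no request is carried over more than once. Any two requests may be compatible, so the graph is general.
\end{quote}

\paragraph{Two Patterns.}
Write $a_v$ and $d_v$ for the arrival time and the deadline of $v$. An edge $(u,v)$ with $d_u<d_v$ is \emph{nested} if $a_v<a_u$, and \emph{crossing} otherwise. An instance is \emph{nested} if all its edges are. One-sided instances are nested, because their offline vertices come first and leave last. In a general nested instance, a vertex may first be available to later arrivals, and then choose among earlier ones at its own deadline.

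A \emph{two-round instance} consists of any number of rounds. In each round some vertices arrive. The algorithm is then told which vertices leave at the end of the round, and it makes its decisions. Each vertex leaves in the round of its arrival or in the next one. In the latter case we call it a \emph{waiting} vertex. Without the limit of two rounds, this would be the whole fully online model.

What ratios can be achieved for these patterns?

\subsection{Our Results and Techniques}

Our first algorithm, \eager, gives each vertex the usual random price and runs \ranking at deadlines. It also matches an arriving vertex to its cheapest unmatched neighbor if their two prices add up to at most $1$.

\begin{theorem}\label{th:nested}
Take any bipartite fully online instance, and any matching in it with $m_{\rm n}$ nested edges and $m_{\rm c}$ crossing edges. The expected size of the matching of \eager is at least
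\[
\Bigl(1-\frac1e\Bigr)m_{\rm n}+0.5541\,m_{\rm c}.
\]
In particular, \eager is $(1-\frac1e)$-competitive on nested bipartite instances.
\end{theorem}

\begin{theorem}\label{th:fractional}
There is a $(1-\frac1e)$-competitive fractional algorithm for nested instances on general graphs.
\end{theorem}

Both ratios are optimal, since they are optimal already for one-sided instances~\cite{KVV,Feige}. Nesting is of no help to \ranking itself. That algorithm ignores arrival times, so any instance can be made nested, without changing the outcome, by letting all vertices arrive at the start in reverse order of deadlines. The ratio of \ranking on nested bipartite instances is therefore still about $0.567$~\cite{HKTWZZ,HPTTWZ}.

Our second algorithm, \rounds, is integral and works on general graphs.

\begin{theorem}\label{th:rounds}
\rounds is $(4\sqrt2-5)$-competitive for two-round instances on general graphs. It is $\frac23$-competitive if no edge joins two waiting vertices that arrive in the same round.
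\end{theorem}

The class in the second statement still contains non-bipartite graphs. To our knowledge, no ratio above the general bound of $0.539$ was previously known for integral algorithms on two-round instances in general graphs.

\paragraph{Our Techniques (Nested Instances).}
We use the randomized primal dual method of Devanur et al.~\cite{DJK}, with ranks read as prices as in Eden et al.~\cite{EFFS}. The loss in the analysis of Huang et al.~\cite{HKTWZZ} comes from one event: a vertex $u$ is taken at a low price, although it would have earned more by choosing a neighbor $v$ at its deadline. If the edge is nested, then $u$ sees $v$ before anyone can take $u$, and the eager rule lets it choose the better option at once.

The rule also has a structural effect. The algorithm becomes a greedy scan of the edges in which every vertex meets its edges in decreasing order of gain. This restores the monotonicity on which the one-sided proof rests. The idea of matching on arrival when two prices sum to at most $1$ is from the fractional Eager Water-filling algorithm of Huang, Tang, Wu and Zhang~\cite{HTWZ}. What is new is that, with random prices, it gives an integral algorithm that loses nothing on nested edges.

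\paragraph{Our Techniques (Two-round Instances).}
In a general graph the monotonicity fails, and a fractional solution may not be realizable. We therefore optimize directly over randomized integral policies. A policy specifies a matching for every possible outcome of the previous round. Its objective is the expected number of matched edges, minus a quadratic penalty for using up waiting vertices. Convex penalties of this type were used for one-sided batch arrivals by Feng, Niazadeh and Saberi~\cite{FNS} and by Feng and Niazadeh~\cite{FN}.

The penalty handles every edge except one between two vertices that wait together. Each endpoint of such an edge may survive the first round with probability $\frac12$ while the two never survive together. We do not try to control this correlation. Instead, the objective also rewards the expected size of a maximum matching among the survivors. If a round leaves a small matching, its optimality condition shows that it gained correspondingly more. If it leaves a large one, the next round has many augmenting paths. These two effects cancel in a telescoping sum.

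\paragraph{Hardness Results.}
The second part of Theorem~\ref{th:rounds} is tight, and the first part is within $0.01$ of optimal.

\begin{theorem}\label{th:hard}
No randomized or fractional algorithm has a ratio above $\frac23$ on two-round instances. This holds even for trees with no edge between vertices that arrive in the same round.
\end{theorem}

\paragraph{What Remains Open.}
Our theorems concern the two patterns above, and they do not improve the ratio for unrestricted instances. We do not know whether an integral algorithm attains $1-\frac1e$ on nested non-bipartite instances, or $\frac23$ on all two-round instances. Also, while \eager takes linear time, we claim no polynomial running time for \rounds.

\subsection{Other Related Works}

Huang et al.~\cite{HPTTWZ} found the exact fully online ratios of \ranking on bipartite graphs and of Water-filling. Ashlagi et al.~\cite{ABDJSS} studied an edge-weighted model in which vertices leave in order of arrival. Lee and Singla~\cite{LS} studied edges that arrive in batches.

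If an edge can be matched only when it is revealed, the optimal fractional ratio is about $0.526$, by an algorithm of Wang and Wong~\cite{WW} and a hardness result of Tang~\cite{Tang}. Gamlath et al.~\cite{GKMSW} showed that integral algorithms can beat $\frac12$ in that model.

\section{Preliminaries}

The instance $G=(V,E)$ is fixed by an oblivious adversary. An algorithm is $\Gamma$-competitive if the expected size of its matching is always at least $\Gamma$ times the size of a maximum matching. A fractional algorithm must fix the value of each edge by the first deadline of its endpoints, and it is compared with a maximum fractional matching. We allow an algorithm to match an edge before either deadline. This adds no power, since it could reserve the two endpoints and match them at the first deadline.

For $X\subseteq V$, let $\nu(X)$ be the size of a maximum matching of the induced graph $G[X]$. We use the following standard fact. If $I$ is a matching of $G[X]$, then $G[X]$ contains $\nu(X)-|I|$ vertex-disjoint augmenting paths for $I$. They are found among the components of the symmetric difference of $I$ and a maximum matching.

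Given an order of the edges, the \emph{greedy scan} goes through them and takes each edge whose endpoints are both unmatched. The next lemma is a form of the familiar alternating path property. Its proof is in Appendix~\ref{app:missing}.

\begin{lemma}[Monotonicity]\label{lem:greedy}
Let $G$ be bipartite, and let $u$ and $v$ be on opposite sides. Run the greedy scan on $G$, and on $G-v$ with the induced order. If $u$ is matched by an edge $f$ in $G-v$, then in $G$ it is matched by $f$ or by an earlier edge.
\end{lemma}

\section{Nested Instances}\label{sec:nested}

In this section all arrival times and deadlines are distinct. We ignore the null event that two prices are equal.

\begin{algorithm}[h]
\caption{\eager}
\begin{algorithmic}
\State \textbf{At the arrival of $v$:}
\State \quad draw $y_v$ uniformly from $[0,1)$ and set the price $p_v=e^{y_v-1}$;
\State \quad if $v$ has an unmatched neighbor, let $w$ be the cheapest, and match $v$ to $w$ if $p_v+p_w\le1$.
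\State \textbf{At the deadline of $v$:}
\State \quad if $v$ is unmatched and has an unmatched neighbor, match $v$ to the cheapest one.
\end{algorithmic}
\end{algorithm}

\paragraph{Dual Assignment.}
Once the prices are fixed, each edge has a single moment at which it can be matched.

\begin{definition}[Time, Active, Passive]
An edge $(u,v)$ is \emph{early} if $p_u+p_v\le1$, and \emph{late} otherwise. The \emph{active} endpoint of an early edge is the one that arrives later, and the \emph{time} of the edge is that arrival. The active endpoint of a late edge is the one with the earlier deadline, and the time of the edge is that deadline. In both cases the other endpoint is \emph{passive}.
\end{definition}

Order the edges by time, and edges of equal time by increasing price of the passive endpoint. \eager is the greedy scan in this order, by induction over time. At an arrival this is immediate from the definitions. At the deadline of an unmatched vertex $v$, an edge from $v$ to an unmatched neighbor cannot have been scanned before, or it would have been taken. So all such edges have time $d_v$, and the scan takes the one to the cheapest neighbor.

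If $u$ is the active and $v$ the passive endpoint of an edge $f$, define their \emph{shares}
\[
s_u(f)=1-p_v,\qquad s_v(f)=p_v .
\]
Let $\alpha_u$ be the share of $u$ in its matched edge, or $0$ if $u$ is unmatched. Then $\alpha_u\ge0$, and $\sum_u\alpha_u$ is the size of the matching.

\begin{lemma}[Decreasing Shares]\label{lem:shares}
For every vertex $u$, the shares $s_u(f)$ are non-increasing along the edges $f$ at $u$. Moreover, $s_u(f)\ge p_u$ if the time of $f$ is before $d_u$.
\end{lemma}

\begin{proof}
The edges $(u,w)$ come in three consecutive groups. Those of time $a_u$ are early. Their shares are $1-p_w\ge p_u$, in decreasing order. Those of time strictly between $a_u$ and $d_u$ have $u$ as the passive endpoint, so their shares equal $p_u$. Those of time $d_u$ are late. Their shares are $1-p_w<p_u$, again in decreasing order.
\end{proof}

\paragraph{Randomized Primal Dual Analysis.}
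Let $G$ be bipartite, and fix an edge $f=(u,v)$ with $d_u<d_v$. Fix all prices except $p_v$. Let $U\in[0,1]$ be the value of $\alpha_u$ when the algorithm runs on $G-v$. This value does not depend on $p_v$.

\begin{lemma}\label{lem:pair}
For every value of $p_v$ we have $\alpha_u\ge U$. If $s_u(f)>U$, then also $\alpha_v\ge p_v$.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:greedy} and~\ref{lem:shares}.

For the second, suppose that $v$ is still unmatched after $f$ is scanned. Then the scans of $G$ and $G-v$ have taken the same edges so far. Since $f$ was not taken, $u$ is matched in both by an edge $f'$ that precedes $f$. Lemma~\ref{lem:shares} gives $U=s_u(f')\ge s_u(f)$, a contradiction. Hence $v$ is matched by $f$ or by an earlier edge. The time of that edge is at most $d_u<d_v$, so $\alpha_v\ge p_v$ by Lemma~\ref{lem:shares}.
\end{proof}

\begin{lemma}\label{lem:edge}
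If $f$ is nested, then $\E_{y_v}[\alpha_u+\alpha_v]\ge1-\frac1e$. If $f$ is crossing, then $\E_{y_v}[\alpha_u+\alpha_v]\ge\min\{p_u,1-\frac1e\}$.
\end{lemma}

\begin{proof}
Suppose that $f$ is nested. Then $u$ both arrives later and leaves earlier, so it is active whether $f$ is early or late. Thus $s_u(f)=1-p_v$, and Lemma~\ref{lem:pair} gives $\alpha_v\ge p_v$ whenever $p_v<1-U$. The price $p_v$ has density $1/p$ on $[1/e,1)$. Therefore
\begin{equation}\label{eq:kvv}
\E_{y_v}[\alpha_u+\alpha_v]\ \ge\ U+\max\Bigl\{0,\ 1-U-\frac1e\Bigr\}\ \ge\ 1-\frac1e .
\end{equation}

Suppose that $f$ is crossing. If $U\ge p_u$, then $\alpha_u\ge p_u$ and we are done. Otherwise, note that $s_u(f)$ is either $p_u$ or $1-p_v$. Both exceed $U$ when $p_v<1-U$, so \eqref{eq:kvv} holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nested}]
Take the expectation over the remaining prices in Lemma~\ref{lem:edge}. A nested edge has $\E[\alpha_u+\alpha_v]\ge1-\frac1e$. For a crossing edge we get the integral that appears in~\cite{HKTWZZ}:
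\[
\E[\alpha_u+\alpha_v]\ge\int_0^1\min\Bigl\{e^{y-1},1-\frac1e\Bigr\}dy
=1-\frac2e+\bigl(1-\ln(e-1)\bigr)\Bigl(1-\frac1e\Bigr)>0.5541 .
\]
Sum these bounds over the given matching. Its edges are disjoint and all dual variables are non-negative, so the sum is at most $\E[\sum_u\alpha_u]$.
\end{proof}

Theorem~\ref{th:fractional} follows by running \eager on the bipartite double cover; see Appendix~\ref{app:missing}.

\section{Two-round Instances on General Graphs}\label{sec:rounds}

Number the rounds $1,\dots,n$. Let $L_j$ be the set of vertices that leave in round $j$, and let $W_j\subseteq L_j$ consist of those that arrived in round $j-1$. Thus $W_1=W_{n+1}=\emptyset$, and the vertices present in round $j$ are $L_j\cup W_{j+1}$. Let $E_j$ be the set of edges with one endpoint in $L_j$ and the other in $L_j\cup W_{j+1}$. These are the edges whose last chance is round $j$, so the sets $E_j$ partition $E$.

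In round $j$ the algorithm picks a matching $N_j\subseteq E_j$. Let $S_{j+1}$ be the set of vertices of $W_{j+1}$ that $N_j$ covers, and let $S_1=\emptyset$. The union of the $N_j$ is a matching provided that each $N_j$ avoids $S_j$.

\begin{definition}[Policy]
A \emph{policy} for round $j$ assigns to each set $S\subseteq W_j$ a probability distribution over the matchings in $E_j$ that avoid $S$.
\end{definition}

Suppose that the policies of the earlier rounds have been chosen, so that the distribution of $S_j$ is known. Applying a policy to $S_j$ gives a random matching $N$, and with it the random set $T\subseteq W_{j+1}$ of waiting vertices that $N$ covers. The \emph{value} of the policy is
\begin{equation}\label{eq:value}
\E|N|-\frac12\sum_{v\in W_{j+1}}\Pr[v\in T]^2+\lambda\,\E\bigl[\nu(W_{j+1}\setminus T)\bigr],
\qquad\text{where }\lambda=3-2\sqrt2 .
\end{equation}
All probabilities here include the randomness of $S_j$. The policies form a polytope and the value is continuous on it, so a maximizer exists.

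\begin{algorithm}[h]
\caption{\rounds}
\begin{algorithmic}
\State \textbf{In round $j$, once $L_j$ is announced:}
\State \quad compute the distribution of $S_j$ from the earlier policies;
\State \quad choose a policy that maximizes \eqref{eq:value}, breaking ties by a fixed rule;
\State \quad draw $N_j$ by applying this policy to the realized set $S_j$.
\end{algorithmic}
\end{algorithm}

The algorithm is online, since $E_j$ and $G[W_{j+1}]$ are known in round $j$. The chosen policies depend only on the instance, and not on the outcomes of earlier draws.

\paragraph{Prices.}
For $v\in W_j$, let $\theta_v=\Pr[v\in S_j]$. For a vertex that does not wait, let $\theta_v=0$. The first lemma says that the chosen policy is a best response when each waiting vertex $v$ costs $\theta_v$.

\begin{lemma}[Best Response]\label{lem:first}
Let $N$ and $T$ be produced by an arbitrary policy for round $j$. Then
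\[
\E|N_j|-\sum_{v\in W_{j+1}}\theta_v^2+\lambda\E\bigl[\nu(W_{j+1}\setminus S_{j+1})\bigr]
\ \ge\
\E\Bigl[|N|-\sum_{v\in T}\theta_v\Bigr]+\lambda\E\bigl[\nu(W_{j+1}\setminus T)\bigr].
\]
\end{lemma}

\begin{proof}
Follow the other policy with probability $\varepsilon$, and the chosen one otherwise. This mixture is a policy, so the derivative of its value at $\varepsilon=0$ is at most $0$. The first and last terms of \eqref{eq:value} are affine in $\varepsilon$. The middle term has derivative $-\sum_{v\in W_{j+1}}\theta_v(\Pr[v\in T]-\theta_v)$. Rearranging gives the claim.
\end{proof}

\paragraph{A Policy for Comparison.}
Fix a maximum matching $M^*$ of $G$. Split $M^*\cap E_j$ into the set $I_j$ of edges with both endpoints in $W_j$ and the set $F_j$ of the remaining edges.

An edge of $F_j$ has at most one endpoint in $W_j$ and at most one in $W_{j+1}$. We can therefore write it as $(u,v)$ with $u\notin W_{j+1}$ and $v\notin W_j$, and we always do so. With this convention $\Pr[u\in S_j]=\theta_u$, the vertex $v$ is never in $S_j$, and using the edge adds $\theta_v$ to the total price of $T$.

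Let $P_j$ be the set of vertices of $W_j$ covered by $F_{j-1}$, where $F_0=\emptyset$. Let $O_j$ be the set of vertices of $W_j$ covered by $F_j$. The sets $P_j$, $O_j$ and $V(I_j)$ are pairwise disjoint. For $S\subseteq W_j$, let $I_j(S)$ be the set of edges of $I_j$ that avoid $S$.

We would like to compare with the policy that takes all surviving edges of $M^*$. The next lemma improves that policy along augmenting paths. This lets round $j$ realize the reward that round $j-1$ counted for leaving a large matching.

\begin{lemma}[Repair]\label{lem:repair}
For every $S\subseteq W_j$ there is a matching $N\subseteq E_j$ that avoids $S$ and has the following two properties. The set $T$ of vertices it covers in $W_{j+1}$ is contained in $P_{j+1}$, and
\begin{align*}
|N|-\sum_{v\in T}\theta_v\ \ge\ {}&\lambda\bigl(\nu(W_j\setminus S)-\nu(W_j\setminus P_j)\bigr)+\lambda|I_j|+(1-\lambda)|I_j(S)|\\
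&+\sum_{(u,v)\in F_j:\ u\notin S}\min\{1-\theta_v,\,1-\lambda\}.
\end{align*}
If $G[W_j]$ has no edges, the minimum can be replaced by $1-\theta_v$.
\end{lemma}

\begin{proof}
Choose $\nu(W_j\setminus S)-|I_j(S)|$ vertex-disjoint augmenting paths for $I_j(S)$ in $G[W_j\setminus S]$. Their inner vertices are covered by $I_j(S)$, so they lie in neither $O_j$ nor $P_j$.

A path with both ends in $O_j$ is then also an augmenting path for the whole of $I_j$, and it lies in $G[W_j\setminus P_j]$. Hence there are at most $\nu(W_j\setminus P_j)-|I_j|$ such paths. Discard them, and let $\cA$ be the set of the remaining paths. Each path in $\cA$ has at most one end in $O_j$, and
\begin{equation}\label{eq:paths}
|\cA|\ \ge\ \nu(W_j\setminus S)-\nu(W_j\setminus P_j)+|I_j|-|I_j(S)| .
\end{equation}

Split the edges $(u,v)\in F_j$ with $u\notin S$ into two sets. The set $F'$ contains those for which $u$ is an end of a path in $\cA$, and $F''$ contains the rest. Then $|F'|\le|\cA|$. Let $N$ be obtained by augmenting $I_j(S)$ along all paths in $\cA$ and adding $F''$. The augmented matching covers only $V(I_j(S))$ and the ends of the paths, so it is vertex-disjoint from $F''$. Thus $N$ is a matching in $E_j$ that avoids $S$. Only $F''$ meets $W_{j+1}$, so $T\subseteq P_{j+1}$. Finally,
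\begin{align*}
|N|-\sum_{v\in T}\theta_v
&=|I_j(S)|+|\cA|+\sum_{(u,v)\in F''}(1-\theta_v)\\
&\ge|I_j(S)|+\lambda|\cA|+(1-\lambda)|F'|+\sum_{(u,v)\in F''}(1-\theta_v).
\end{align*}
Substituting \eqref{eq:paths} proves the inequality. If $G[W_j]$ has no edges, then $\cA$ and $F'$ are empty, which gives the last claim.
\end{proof}

\paragraph{Summing over the Rounds.}
Define
\[
\Delta_j=\E\bigl[\nu(W_j\setminus S_j)\bigr]-\nu(W_j\setminus P_j).
\]
This compares what the algorithm leaves inside $W_j$ with what $M^*$ leaves there. It may have either sign. We have $\Delta_1=\Delta_{n+1}=0$.

\begin{lemma}\label{lem:total}
Let $k=1-\lambda$, $I=\bigcup_jI_j$ and $F=\bigcup_jF_j$. The expected size of the matching of \rounds is at least
\[
\sum_{(u,v)\in I}\Bigl[\theta_u^2+\theta_v^2+1-k(\theta_u+\theta_v)\Bigr]
+\sum_{(u,v)\in F}\Bigl[\theta_u^2+\theta_v^2+(1-\theta_u)\min\{1-\theta_v,k\}\Bigr].
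\]
If no $G[W_j]$ has an edge, the minimum can be replaced by $1-\theta_v$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:first} to the policy that answers each $S$ with the matching of Lemma~\ref{lem:repair}. Since $T\subseteq P_{j+1}$, we have $\nu(W_{j+1}\setminus T)\ge\nu(W_{j+1}\setminus P_{j+1})$. By the union bound,
\[
\E|I_j(S_j)|\ge\sum_{(u,v)\in I_j}(1-\theta_u-\theta_v).
\]
Together these give
\begin{align*}
\E|N_j|\ \ge\ {}&\lambda(\Delta_j-\Delta_{j+1})+\sum_{v\in W_{j+1}}\theta_v^2
+\sum_{(u,v)\in I_j}\bigl[1-k(\theta_u+\theta_v)\bigr]\\
&+\sum_{(u,v)\in F_j}(1-\theta_u)\min\{1-\theta_v,k\}.
\end{align*}
Sum over $j$. The terms with $\Delta_j$ cancel. The squares add up to $\sum_{v\in V}\theta_v^2$, which is at least $\sum_{(u,v)\in M^*}(\theta_u^2+\theta_v^2)$. The last claim follows in the same way from the last claim of Lemma~\ref{lem:repair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rounds}]
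For all real $a$ and $b$,
\begin{align}
a^2+b^2+(1-a)(1-b)&=\tfrac23+(a-\tfrac13)^2+(a-\tfrac13)(b-\tfrac13)+(b-\tfrac13)^2\ \ge\ \tfrac23,\label{eq:q1}\\
a^2+b^2+k(1-a)&=k-\tfrac{k^2}4+(a-\tfrac k2)^2+b^2\ \ge\ k-\tfrac{k^2}4,\label{eq:q2}\\
a^2+b^2+1-k(a+b)&=1-\tfrac{k^2}2+(a-\tfrac k2)^2+(b-\tfrac k2)^2\ \ge\ 1-\tfrac{k^2}2.\label{eq:q3}
\end{align}
Here $k=2\sqrt2-2$ and $k^2=12-8\sqrt2$. So the bounds in \eqref{eq:q2} and \eqref{eq:q3} both equal $4\sqrt2-5$, which is less than $\frac23$. Hence every edge of $M^*$ contributes at least $4\sqrt2-5$ in Lemma~\ref{lem:total}. If no $G[W_j]$ has an edge, then $I$ is empty and only \eqref{eq:q1} is needed, so every edge contributes at least $\frac23$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDJSS}
I.~Ashlagi, M.~Burq, C.~Dutta, P.~Jaillet, A.~Saberi and C.~Sholley.
Edge weighted online windowed matching. In \emph{EC}, 2019.

\bibitem{DY}
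M.~Derakhshan and T.~Yu.
A unified framework for analysis of randomized greedy matching algorithms. arXiv:2604.00331, 2026.

\bibitem{DJK}
N.~R.~Devanur, K.~Jain and R.~D.~Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.

\bibitem{EFFS}
A.~Eden, M.~Feldman, A.~Fiat and K.~Segal.
An economics-based analysis of RANKING for online bipartite matching. In \emph{SOSA}, 2021.

\bibitem{Feige}
U.~Feige.
Tighter bounds for online bipartite matching. arXiv:1812.11774, 2018.

\bibitem{FN}
Y.~Feng and R.~Niazadeh.
Batching and optimal multi-stage bipartite allocations. In \emph{ITCS}, 2021.

\bibitem{FNS}
Y.~Feng, R.~Niazadeh and A.~Saberi.
Two-stage stochastic matching with application to ride hailing. In \emph{SODA}, 2021.

\bibitem{GKMSW}
B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson and D.~Wajc.
Online matching with general arrivals. In \emph{FOCS}, 2019.

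\bibitem{HKTWZZ}
Z.~Huang, N.~Kang, Z.~G.~Tang, X.~Wu, Y.~Zhang and X.~Zhu.
How to match when all vertices arrive online. In \emph{STOC}, 2018.

\bibitem{HPTTWZ}
Z.~Huang, B.~Peng, Z.~G.~Tang, R.~Tao, X.~Wu and Y.~Zhang.
Tight competitive ratios of classic matching algorithms in the fully online model. In \emph{SODA}, 2019.

\bibitem{HTWZ}
Z.~Huang, Z.~G.~Tang, X.~Wu and Y.~Zhang.
Fully online matching II: Beating Ranking and Water-filling. In \emph{FOCS}, 2020.

\bibitem{HTWZ26}
Z.~Huang, Z.~G.~Tang, X.~Wu and Y.~Zhang.
Fractional fully online matching. arXiv:2607.23415, 2026.

\bibitem{KVV}
R.~M.~Karp, U.~V.~Vazirani and V.~V.~Vazirani.
An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{LS}
E.~Lee and S.~Singla.
Maximum matching in the online batch-arrival model. In \emph{IPCO}, 2017.

\bibitem{Tang}
Z.~G.~Tang.
Optimal competitive ratio of two-sided online bipartite matching. arXiv:2602.18049, 2026.

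\bibitem{WW}
Y.~Wang and S.~C.-w.~Wong.
Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm. In \emph{ICALP}, 2015.

\end{thebibliography}

\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $A$ be the side of $v$ and let $B$ be the other side. Regard the second scan as a scan of $G$ in which $v$ counts as matched from the start. We show that two statements hold after every step:
\begin{itemize}
\item every vertex of $A$ that is matched in the first scan is matched in the second;
\item every vertex of $B$ that is matched in the second scan is matched in the first.
\end{itemize}
Both hold initially. Let $(x,z)$ be the next edge, with $x\in A$ and $z\in B$.

If the first scan takes it, then $z$ was unmatched in the first scan, and hence in the second. So the second scan either takes the edge or has matched $x$ already. This preserves the first statement.

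If the second scan takes it, then $x$ was unmatched in the second scan, and hence in the first. So the first scan either takes the edge or has matched $z$ already. This preserves the second statement.

The lemma is the second statement for $u$, just after $f$ is scanned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fractional}]
Replace each vertex $v$ by two copies $v^0$ and $v^1$, which arrive consecutively and leave consecutively. Replace each edge $(u,v)$ by $(u^0,v^1)$ and $(u^1,v^0)$. The new instance is bipartite and nested, and it can be built online.

Let $x_{uv}$ be half the expected number of copies of $(u,v)$ that \eager matches in the new instance. This number is determined by the input up to the first deadline of $u$ and $v$. Each copy of a vertex is matched at most once, so $x$ is a fractional matching of $G$.

A fractional matching of $G$ of size $z$ lifts to one of size $2z$ in the new graph. That graph is bipartite, so it has an integral matching of size at least $2z$. By Theorem~\ref{th:nested}, the size of $x$ is at least $\frac12(1-\frac1e)\cdot2z=(1-\frac1e)z$.
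\end{proof}

\section{Hardness Results}\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
We use the random tree from the hardness proof of Huang et al.~\cite{HKTWZZ}, with two children per inner vertex and without the final one-sided phase.

\medskip\noindent\textbf{Hard Instance.}
All vertices are waiting vertices. In round $1$, a vertex $u_1$ arrives. For $j=1,\dots,m$, two children of $u_j$ arrive in round $j+1$, and $u_j$ is their only neighbor so far. One of the two, chosen uniformly and independently, is $u_{j+1}$. The last two children leave in round $m+2$. Matching each of $u_1,\dots,u_m$ to its other child gives a matching of size $m$.

\medskip\noindent\textbf{Competitive Ratio.}
Fix any algorithm, integral or fractional. Let $x_j$ be the expected total value that it puts on the two edges from $u_j$ to its children. These values are fixed by the end of round $j+1$, and the input up to then is independent of which child is $u_{j+1}$. So the expected value on the edge $(u_j,u_{j+1})$ is $x_j/2$. The capacity of $u_{j+1}$ gives $x_{j+1}+x_j/2\le1$ for $j<m$. Therefore
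\[
\frac32\sum_{j=1}^mx_j=x_1+\sum_{j=1}^{m-1}\Bigl(x_{j+1}+\frac{x_j}2\Bigr)+\frac{x_m}2\le m+\frac12 .
\]
On some realization of the instance, the ratio is thus at most $\frac23+\frac1{3m}$. Letting $m$ grow proves the theorem.
\end{proof}

\end{document}
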